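\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\psc}{{\mathrm{scal}>0}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\hess}{\mathrm{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inddiff}{\mathrm{inddiff}}
\newcommand{\diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ort}{\mathrm{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pont}{\mathbf{p}}
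\newcommand{\eps}{\varepsilon}

\subjclass[2020]{53C21, 57R20, 57R65, 58D17}

\begin{document}

\title[Intermediate curvature and the index difference]{Intermediate curvature and the index difference beyond the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a spin manifold of dimension $d$ with $k$-positive Ricci curvature. We show that for $k\ge8$ the index difference is nontrivial on the homotopy groups of the space of such metrics in every degree in which its target is infinite. This was known for $k\ge d/2+2$. In high dimensions $k\ge5$ suffices, and the same holds for positive $p$-curvature with $p$ up to about $2d/3$. In degrees up to about $2d$ we also cover all $k\ge2$, and positive Ricci curvature on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected spin manifold of dimension $d$. For a curvature condition $C$, let $\calR_C(M)_h$ be the space of metrics that satisfy $C$ and have the form $h+dt^2$ near the (possibly empty) boundary. Index theory finds many homotopy classes in this space when $C$ is positive scalar curvature. We are interested in the following question.
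\begin{center}\emph{How much stronger can $C$ be made without losing these classes?}\end{center}
If $C$ implies positive scalar curvature, $g\in\calR_C(M)_h$, $m\ge1$ and $d+m\equiv0\ (4)$, then Hitchin's index difference gives a map
\begin{equation}\label{eq:A}
\pi_{m-1}(\calR_C(M)_h,g)\longrightarrow\pi_{m-1}(\calR_\psc(M)_h,g)\longrightarrow \mathrm{KO}^{-d-m}(\mathrm{pt})\cong\bbZ .
\end{equation}
Botvinnik--Ebert--Randal-Williams \cite{BERW} proved that the second arrow is nontrivial for $d\ge6$. Frenck--Korda\ss\ \cite{FK} extended this to two scales of intermediate conditions. They showed that \eqref{eq:A} is nontrivial for $k$-positive Ricci curvature if $k\ge d/2+2$, and for positive $p$-curvature if $d\ge2p+6$. Both results thus stop halfway along the scale.

Our first result replaces the bound on $k$ by one that does not depend on the dimension. Throughout, $d_0$ is a universal constant, which we do not compute.

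\begin{thma}\label{thm:A}
Let $C$ be $k$-positive Ricci curvature, $k\le d$, and let $g\in\calR_C(M)_h$. Assume that $k\ge8$, or that $k=7$ and $d$ is even, or that $k\ge5$ and $d\ge d_0$. Then \eqref{eq:A} is nontrivial for all $m\ge1$ with $d+m\equiv0\ (4)$.
\end{thma}

For $p$-curvature we lower the slope from $2$ to $3/2$.

\begin{thma}\label{thm:B}
Let $C$ be positive $p$-curvature and let $g\in\calR_C(M)_h$. If $d\ge d_0$ and $d\ge\frac32p+11$, then \eqref{eq:A} is nontrivial for all $m\ge1$ with $d+m\equiv0\ (4)$.
\end{thma}

In a range of degrees we reach almost the end of both scales, and on the sphere we reach positive Ricci curvature.

\begin{thma}\label{thm:C}
Let $m\ge1$ and $d+m\equiv0\ (4)$. Assume that $d\ge12$ and $m\le d-6$, or that $d\ge d_0$ and $m\le2d-30$. Then \eqref{eq:A} is nontrivial
\begin{enumerate}
\item for positive Ricci curvature, if $(M,g)$ is the round sphere;
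\item for $k$-positive Ricci curvature with $2\le k\le d$, for all $M$ and $g$;
\item for positive $p$-curvature with $p\le d-6$, for all $M$ and $g$. In the first range of degrees, $p\le d-4$ suffices.
\end{enumerate}
\end{thma}

The main geometric ingredient of Theorem \ref{thm:A} is a new surgery theorem. Wolfson \cite{Wo} proved that $k$-positive Ricci curvature survives surgeries of codimension at least $\max\{3,d-k+2\}$, and Korda\ss\ \cite{Ko} proved the parametrized version. We show that codimension about $4d/k$ is enough.

\begin{thma}\label{thm:D}
For $2\le k\le d$, $k$-positive Ricci curvature on $d$-manifolds is stable under surgeries of codimension $q\ge3$ whenever
\[q>1+\frac{4(k-1)}{k^2}\,(d-2).\]
This also holds in the parametrized sense of Theorem \ref{thm:surgery}.
\end{thma}

\begin{rem}[State of the art]\leavevmode
\begin{enumerate}
\item In degrees $d+m\equiv1,2\ (8)$ the target of the index difference is $\bbZ/2$. For $d\ge6$, Crowley--Schick--Steimle \cite{CSS} proved surjectivity there for all conditions considered here.
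\item Wraith \cite{Wr} found infinitely many components in $\calR_{\ric>0}(S^{4n-1})$, and Botvinnik--Walsh--Wraith \cite{BWW} found higher rational homotopy in the observer moduli space. Higher rational homotopy or homology of $\calR_{\ric>0}(M)$ has been found when $M$ has a product of spheres as a connected summand \cite{BEW,FR}, or has a nonzero rational Pontryagin class \cite{KKR,Fr,MS}. Neither applies to $S^d$. As far as we know, Theorem \ref{thm:C} gives the first elements of infinite order in the higher homotopy groups of $\calR_{\ric>0}(S^d)$ in high dimensions.
\item Crowley--Wraith \cite{CW} performed middle-dimensional surgeries within $2$-positive Ricci curvature, on particular links in spheres with specially constructed metrics. Chen--Zhang \cite{CZ} recently constructed $k$-positive Ricci curvature on products of a $k$-torus and a sphere, which disproves a conjecture of Wolfson. Theorem \ref{thm:D} is of a different kind, as it allows arbitrary metrics and embeddings.
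\end{enumerate}
\end{rem}

\subsection*{Outline of the argument}
In the classical surgery construction the surgery sphere $S^a$ keeps its size while the linking sphere shrinks, so the $a$ directions along it contribute no positivity. We let $S^a$ expand along the neck. This makes the Ricci curvature positive in these directions, on the scale of the single negative eigenvalue. For $k\ge7$ we can then do surgery up to the middle dimension, and the general theorem of \cite{FK} gives the first two cases of Theorem \ref{thm:A}.

The remaining results need a different mechanism. From bundles with fibre a product of two spheres and nonzero $\hat A$-genus we extract families of Ricci positive metrics on spheres, which proves Theorem \ref{thm:C}. Suspending such a family along a vector bundle $V$ gives metrics on a linear sphere bundle and multiplies the index by $\hat A(V)$, a class with components of arbitrarily high degree. Finally we untwist the sphere bundle by fibrewise surgeries. These only involve spheres of dimension about $d/3$.

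\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation, states the general results and recalls the index theory. Section \ref{sec:main} contains the proofs, and Section \ref{sec:epilog} lists what is left open. Two curvature computations are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature conditions}
A metric has \emph{$k$-positive Ricci curvature} if the sum of any $k$ Ricci eigenvalues is positive. It has \emph{positive $p$-curvature} if $\sum_{i<j}\sec(e_i,e_j)>0$ for all orthonormal $e_1,\dots,e_{d-p}$. This implies positive $(p-1)$-curvature, and it is preserved by taking the product with a line \cite[Lemma A.1]{FK}.

From now on $C$ is either $k$-positive Ricci curvature with $2\le k\le d$, or positive $p$-curvature with $0\le p\le d-4$. It is an open convex cone of algebraic curvature operators. Write $R'\ge R$ if $R'-R$ has nonnegative sectional curvature. Then $R\in C$ and $R'\ge R$ imply $R'\in C$.

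Let $g_\circ$ be the unit round metric. A doubly warped metric $ds^2+u(s)^2g_\circ+f(s)^2g_\circ$ on $I\times S^a\times S^b$ has diagonal curvature operator, with entries
\begin{equation}\label{eq:warp}
K_{0a}=-\frac{\ddot u}u,\quad K_{0b}=-\frac{\ddot f}f,\quad K_{ab}=-\frac{\dot u\dot f}{uf},\quad K_{aa}=\frac{1-\dot u^2}{u^2},\quad K_{bb}=\frac{1-\dot f^2}{f^2}.
\end{equation}
We identify intervals of different lengths by radial reparametrizations without further mention; these form a convex set.

\begin{rem}\label{rem:round}
Suppose that such a metric closes up to a metric on $S^{a+b+1}$, with $u$ concave and nonincreasing and $f$ concave and nondecreasing. Interpolate $(u,f)$ linearly with the profile of a round sphere on the same interval, and then rescale. By \eqref{eq:warp} this is an $\ort(a+1)\times\ort(b+1)$-invariant path to $g_\circ$, which has positive sectional curvature except possibly at its start. The same works for a single concave warping function.
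\end{rem}

\subsection{Surgery stability}
Fix a torpedo metric $g_\tor=dr^2+f_\tor(r)^2g_\circ$ on $\bbR^{b+1}$. Here $f_\tor$ is concave, equals $\sin r$ near $0$ and equals $1$ for $r\ge2$. Let $D^{b+1}$ be the disc $r\le3$.

\begin{defn}\label{def:adm}
Let $d=a+b+1$ with $a\ge0$ and $b\ge2$. The codimension $q=b+1$ is \emph{admissible} for $C$ if one of the following holds.
\begin{enumerate}
\item[(a)] $\bbR^{a+1}\times S^b$ satisfies $C$, that is, $a\le k-2$, respectively $b\ge p+2$.
\item[(b)] $C$ is $k$-positive Ricci curvature, $a\ge k-1$ and $k^2b>4(k-1)(d-2)$.
\end{enumerate}
\end{defn}

The last inequality is equivalent to
\begin{equation}\label{eq:b1}
(k-2)^2b>4(k-1)(a-1).
\end{equation}
So in case (b) we have $k\ge3$ and $a\ge2$. Since $(k-1)(a-1)\ge(k-2)a$, we also have
\begin{equation}\label{eq:b2}
(k-2)b>4a\ge4(k-1).
\end{equation}
In both cases the cylinders $\bbR\times S^a\times S^b$ satisfy $C$ for all radii. Hence so do the product metrics on $S^a\times D^{b+1}$ and $D^{a+1}\times S^b$ formed from a round sphere and a torpedo of any sizes.

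Fix $\varrho>0$ and put $g_\st=\varrho^2g_\circ+g_\tor$ on $T=S^a\times D^{b+1}$. For an embedding $\varphi$ of $T$ into the interior of $M$, let $\calR_C(M,\varphi)_h$ be the subspace of \emph{standard} metrics, those with $\varphi^*g=g_\st$. For $a=0$ we also allow $T$ to be a single disc.

\begin{thm}\label{thm:surgery}
If $b+1$ is admissible for $C$, then $\calR_C(M,\varphi)_h\hookrightarrow\calR_C(M)_h$ is a weak homotopy equivalence for every compact $d$-manifold $M$.
\end{thm}

Case (a) is due to Korda\ss\ \cite{Ko}, following Labbi \cite{La} and Wolfson \cite{Wo}; our proof includes it. Theorem \ref{thm:D} follows by replacing $T$ with $D^{a+1}\times S^b$.

The metric $g_\st$ is $\ort(a+1)\times\ort(b+1)$-invariant, so the theorem also applies fibrewise. Consider a bundle of manifolds over a finite complex that contains a linear $T$-bundle. The standard metrics form a subbundle of the bundle of $C$-metrics, with weakly equivalent fibres. Thus every fibrewise $C$-metric is isotopic to a standard one.

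\subsection{Statement of the main result, general version}
We say that $C$ is \emph{detecting in dimension $d$} if \eqref{eq:A} is nontrivial for all $M^d$, $h$, $g$ and all $m\ge1$ with $d+m\equiv0\ (4)$. We use the general theorem of Frenck--Korda\ss\ in the following form. The spaces involved are dominated by CW complexes, so weak equivalences between them are homotopy equivalences.

\begin{thm}[{\cite[Section 2.5]{FK}}]\label{thm:FK}
Let $d=2n\ge6$. If the conclusion of Theorem \ref{thm:surgery} holds with $\varrho=1$ in all codimensions $q\ge n$, then $C$ is detecting in dimension $d$.
\end{thm}

Our general result needs surgery only up to a third of the dimension.

\begin{thm}\label{thm:general}
If $d\ge d_0$ and some codimension $q$ with $d\ge\frac32q+6$ is admissible for $C$, then $C$ is detecting in dimension $d$.
\end{thm}

\subsection{Index theoretic ingredients}
Everything in this subsection is standard. Cohomology has rational coefficients, and psc stands for positive scalar curvature. For psc metrics $G_0,G_1$ on a closed spin manifold $E$ of dimension $4n-1$, let $\ind(G_0,G_1)\in\bbZ$ be the index of the Dirac operator on $\bbR\times E$ with these metrics at the two ends. The relative index theorem (\cite[Section 4]{GL}, \cite[Theorem 3.12]{BERW}) gives the following.
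\begin{enumerate}
\item[(I1)] $\ind$ is invariant under psc isotopy, and $\ind(G_0,G_1)+\ind(G_1,G_2)=\ind(G_0,G_2)$.
\item[(I2)] Suppose that $G_0=G_1$ outside a compact submanifold of codimension $0$, and that both are products near its boundary. Then $\ind(G_0,G_1)$ only depends on the restrictions to this submanifold.
\item[(I3)] Suppose that a closed spin manifold $W$ is cut along $E$ into two pieces, which carry psc metrics with product boundaries $G_0$ and $G_1$. Then $\ind(G_0,G_1)=\pm\hat A(W)$.
\end{enumerate}

As in \cite{HSS}, we study families through their total spaces. A fibrewise psc metric on a bundle $E\to X$ over a closed manifold gives a psc submersion metric on $E$, by making the base large. It is well defined up to psc isotopy, so we may write $\ind(g_0,g_1)$ for fibrewise metrics. Let $\sigma\in H^*(\calR_\psc(M))$ be the Pontryagin character of $\inddiff_g$. Its components lie in the degrees $4n-1-\dim M$.
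\begin{enumerate}
\item[(I4)] For closed spin manifolds $X$, $M$ and a map $\gamma\colon X\to\calR_\psc(M)$ we have $\ind(g,\gamma)=\langle\hat A(X)\,\gamma^*\sigma,[X]\rangle$, up to nonzero normalizing factors in front of the components of $\sigma$.
\end{enumerate}
Indeed, $\inddiff_g$ is the family index on the cylinders $\bbR\times M$ by \cite{Eb}, and (I4) is the product formula relating a family index to the index on the total space; see also \cite{BC}. Finally, $\inddiff$ is additive under gluing of cobordisms \cite[Theorem 3.16]{BERW}.

\section{Proof of main results}\label{sec:main}

\subsection{The surgery theorem}
As in \cite{Ch,EF,Ko}, we first make a compact family of metrics doubly warped near $S^a$ and then work with the warping functions. The use of a conformal blow-up goes back to \cite{SY}. Let $b+1$ be admissible. If $a=0$, ignore $u$ in what follows.

For a symmetric $2$-tensor $A$, let $[A]$ be the curvature operator with $\sec(e,e')=A(e,e)+A(e',e')$ for orthonormal $e,e'$. On $\bbR^a\oplus\bbR\partial_r\oplus\bbR^b$ put $P=[\pi-dr^2]$, where $\pi$ is the projection to $\bbR^b$. We claim that
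\begin{equation}\label{eq:P}
P\in C.
\end{equation}
The Ricci eigenvalues of $P$ are $-a$ (once), $b-1$ and $a+2b-2$. The required inequality $(k-1)(b-1)>a$ is clear in case (a) and follows from \eqref{eq:b2} in case (b). For $p$-curvature, the $d-p\ge a+3$ smallest eigenvalues of $\pi-dr^2$ have positive sum. This proves \eqref{eq:P}.

Let $\phi=\phi(r)$ and $\alpha=-r\phi'$. For any metric $\gamma$, the curvature operator of $e^{2\phi}\gamma$ is $e^{-2\phi}(R_\gamma+[A])$, where $A=-\hess\,\phi+d\phi^2-\frac12|d\phi|^2\gamma$. Explicitly,
\begin{equation}\label{eq:conf}
A=\frac{\alpha'}r\,dr^2+\frac\alpha{r^2}\Bigl(r\,\hess\,r-dr^2+\alpha\bigl(dr^2-\tfrac12|dr|^2\gamma\bigr)\Bigr).
\end{equation}

A \emph{cap} is a doubly warped $C$-metric on $S^a\times D^{b+1}$, parametrized by the distance $s\in[0,L]$ from the boundary, with the following properties: $\dot u\ge0$; $|\dot f|<1$ on $[0,L)$; and near $L$ the function $u$ is constant and $f=R\sin((L-s)/R)$ for some $R>0$.

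\begin{lem}\label{lem:cap}
Two caps that agree near the boundary are joined by a path of doubly warped $C$-metrics which is constant near the boundary.
\end{lem}

\begin{proof}
Let $(u,f)$ be a cap that has its final form on $[L',L]$, and fix a small $s_0>0$. Let $\chi_0$ be nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $t\in[s_0,L']$ put $\chi(s)=\chi_0((s-t)/\eps)$. Let $(u_t,f_t)$ agree with $(u,f)$ for $s\le t$ and solve
\[\dot u_t=\chi\dot u,\qquad \ddot f_t=\chi\ddot f-(1-\chi)\frac{1-\dot f_t^2}{f_t}.\]
On $[t,t+\eps]$ we have $(u_t,f_t,\dot f_t)=(u,f,\dot f)+O(\eps)$, uniformly in $t$. Moreover $\ddot u_t\le\chi\ddot u$ and $\dot u_t^2\le\chi\dot u^2$. By \eqref{eq:warp}, the new curvature operator is
\[\ge\chi R_{(u,f)}+(1-\chi)R'+O(\eps),\]
where $R'$ belongs to the product of round spheres $S^a\times S^{b+1}$ with curvatures $u^{-2}$ and $K_{bb}>0$. So it lies in $C$ for small $\eps$. For $s\ge t+\eps$ the function $u_t$ is constant and $f_t=R_t\sin((L_t-s)/R_t)$, so the metric closes up within $C$.

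For $t=L'$ we recover $(u,f)$. For $t=s_0$ the result only depends on the cap on $[0,s_0+\eps]$, so it is the same for both caps.
\end{proof}

The next lemma is the heart of the matter.

\begin{lem}\label{lem:neck}
Let $\alpha_1,r_2>0$ be small and let $\lambda>0$. There is a cap that agrees near its boundary with $\lambda^2r^{-2\alpha_1}g_\st|_{\{r\le r_2\}}$ and ends with the product of a round $S^a$ and a rescaled torpedo.
\end{lem}

\begin{proof}
For a profile with $\dot f<0$ put
\[x=-\dot f/f,\qquad\theta=\frac{\dot u}{ux},\qquad\kappa=\frac{\dot x}{x^2},\qquad\mu=ux,\qquad\nu=fx=|\dot f|,\]
and let a prime denote the derivative with respect to $\tau=-\log f$. We may continue a profile by prescribing $\theta(\tau)$ and $\kappa(\tau)$ freely. We have
\begin{gather*}
(\log\mu)'=\kappa+\theta,\qquad(\log\nu)'=\kappa-1,\\
x^{-2}(K_{0a},K_{0b},K_{ab},K_{aa},K_{bb})=(-\theta'-\kappa\theta-\theta^2,\ \kappa-1,\ \theta,\ \mu^{-2}-\theta^2,\ \nu^{-2}-1).
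\end{gather*}
Until the last step we discard the favourable term $\mu^{-2}$.

\emph{Shrinking $\nu$.} For the given metric, $(\theta,\theta',\kappa,\nu)$ tends to $(\theta_1,0,1,1-\alpha_1)$ as $r\to0$, where $\theta_1=\alpha_1/(1-\alpha_1)$. The limit values describe $r^{-2\alpha_1}$ times the flat metric. By \eqref{eq:conf} its curvature is a positive multiple of $P+O(\alpha_1)$, so it lies in $C$. Follow the given metric until $r$ is very small. Then, staying close to the limit values, make $(\theta,\kappa)$ equal to a constant $(\theta_1,\kappa_1)$ with $\kappa_1<1$. From here on $\nu$ decreases to $0$, which only increases $x^{-2}K_{bb}$.

\emph{Shrinking $\mu$.} This step is only needed in case (b). Apart from the terms in $\theta'$, the Ricci eigenvalues in the directions of $\partial_s$ and of $S^a$ are $x^2$ times
\[\rho_0=b(\kappa-1)-a\theta(\kappa+\theta),\qquad\rho_1=\theta(b-a\theta-\kappa).\]
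The eigenvalue in the directions of $S^b$, divided by $x^2$, tends to $+\infty$ as $\nu\to0$. Put $\theta_*=2/(k-2)$ and
\[\Omega=\{(\theta,\kappa)\mid 0<\theta\le\theta_*,\ \rho_1>0,\ \rho_0+(k-1)\rho_1>0\}.\]
For fixed $\theta$ both inequalities are affine in $\kappa$, so the slices of $\Omega$ are intervals. At $\kappa=b-a\theta$ we have $\rho_1=0$ and $\rho_0=(b-a\theta)^2-b-a\theta^2$. By \eqref{eq:b2}, $a\theta<b/2$ and $a\theta^2<b/(k-2)$. Using \eqref{eq:b2} once more,
\[\rho_0>\frac{b^2}4-\frac{k-1}{k-2}\,b>0\]
at these points. Hence $\Omega$ contains all points just below the line $\kappa=b-a\theta$, and so it is path connected.

The set $\Omega$ contains $(\theta_1,\kappa_1)$, because $(k-1)(b-1)>a$, $\theta_1$ is small, and $\kappa_1$ is as close to $1$ as we like. It also contains $(\theta_*,-\theta_*)$, where $\rho_1>0$ and
\[\rho_0+(k-1)\rho_1=-b+(k-2)b\theta_*-(k-1)(a-1)\theta_*^2=b-\frac{4(k-1)(a-1)}{(k-2)^2}>0\]
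by \eqref{eq:b1}. Therefore it contains a point $(\theta_*,\kappa_*)$ with $\kappa_*<-\theta_*$.

Move from $(\theta_1,\kappa_1)$ to $(\theta_*,\kappa_*)$ within $\Omega$, so slowly that the terms in $\theta'$ do not affect the two inequalities. This changes $\nu$ by a bounded factor. If we start when $\nu$ is small enough, then $\nu<1$ and the third eigenvalue is the largest throughout, so the Ricci curvature is $k$-positive. Now stay at $(\theta_*,\kappa_*)$. Then both $\mu$ and $\nu$ tend to $0$.

\emph{Closing up.} In either case $(\theta,\kappa)$ is now constant. Choose a late point $s_1$ and rescale so that $x(s_1)=1$. Then $u=\mu(s_1)U(s-s_1)$ and $f=\nu(s_1)F(s-s_1)$, where the germs of $U$ and $F$ at $0$ do not depend on $s_1$. Extend these germs to positive, eventually constant functions with $U$ nondecreasing. Then
\[K_{aa}=(\mu(s_1)U)^{-2}+O(1),\qquad K_{bb}=(\nu(s_1)F)^{-2}+O(1),\]
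and the other entries of \eqref{eq:warp} are bounded independently of $s_1$. For late $s_1$ this lies in $C$. In case (a) this follows from the definition. In case (b) all Ricci eigenvalues tend to $+\infty$, except one which stays bounded. We have reached a cylinder and attach a torpedo. The conditions $\dot u\ge0$ and $|\dot f|<1$ hold throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Extend $\varphi$ to $S^a\times\bbR^{b+1}$, with coordinates $(z,v)$ and $r=|v|$. We deform a compact family of metrics $g\in\calR_C(M)_h$ into standard ones. All constants are uniform over the family.

\emph{Step 1: Normalization.} Let $A_g(z)$ be the unique automorphism of $T_zS^a\oplus\bbR^{b+1}$ that fixes the first summand, maps the second isometrically onto the $g$-normal space, and induces a positive definite symmetric map on the quotient $\bbR^{b+1}$. Put $A_t=(1-t)\id+tA_g$. Cut off the vector field $\dot A_tA_t^{-1}(0,v)$ radially inside $T$, and pull $g$ back by its flow. This does not move standard metrics. Afterwards $g=g|_{S^a}+|dv|^2+O(r)$.

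\emph{Step 2: Making the metrics doubly warped.} Now $r\,\hess\,r=\pi+O(r)$. By \eqref{eq:P} and \eqref{eq:conf} there is a small $r_0$ such that $[A]\in\overline C$ on $\{r\le r_0\}$ wherever $\alpha\ge0$ is small and $\alpha'\ge0$. We take
\[\alpha(r)=\alpha_1\beta(r)\eta(r/r_2),\qquad\phi(r)=\int_r^\infty\alpha(t)\,\frac{dt}t .\]
Here $\beta$ is a cutoff function, equal to $1$ on $[0,r_0/2]$ and to $0$ beyond $r_0$. The function $\eta$ is nondecreasing, with $\eta(t)=t^2$ near $0$, $\eta(t)\ge t^2$ on $[0,1]$, and $\eta=1$ on $[\frac12,\infty)$. The number $r_2<r_0/2$ is chosen below. Fix $\alpha_1$ so small that Lemma \ref{lem:neck} applies and that $e^{2t\phi}g$ satisfies $C$ on $\{r_0/2\le r\le r_0\}$ for all $t\in[0,1]$. Then $e^{2t\phi}g$ is a path of $C$-metrics on $M$, whatever $r_2$ is.

Given $\delta\in(0,1)$ and $r_1<r_0/2$, choose $r_2<r_1$ and a function $\chi(r)\in[0,1]$ that equals $1$ for $r\le r_2$ and $0$ for $r\ge r_1$, with $|r\chi'|+|r^2\chi''|\le\delta$. Let $\gamma=g+t\chi\cdot(g_\st-g)$ for $t\in[0,1]$. Then $r\,\hess_\gamma r=\pi+O(r+\delta)$. Moreover $R_\gamma=O(1+\delta r^{-2})$ for $r\ge r_2$, and $R_\gamma=O(1)$ for $r\le r_2$. On the latter set $\alpha/r^2\ge\alpha_1/r_2^2$. So on $\{r\le r_1\}$ we get
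\[R_\gamma+[A]\ge\frac\alpha{r^2}\Bigl(P+O(r_1+\delta+\alpha_1)+O\bigl((r_1^2+\delta)/\alpha_1\bigr)\Bigr).\]
This lies in $C$ if $r_1$ and $\delta$ are small compared with $\alpha_1$. We have thus deformed all metrics to equal $e^{2\phi}g_\st$ on $\{r\le r_2\}$.

Finally, deform $\eta$ linearly to a nondecreasing function that vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. This stays within $C$, because $g_\st$ satisfies $C$ and $[A]\in\overline C$. The metric on $\{r\le r_2\}$ is now a cap, as $-\dot f=\cos r-\alpha\sin(r)/r$.

\emph{Step 3: Making the metrics standard.} Use Lemma \ref{lem:cap} to move this cap to the one from Lemma \ref{lem:neck}. Make the cylinder in front of its torpedo very long, and let the two radii vary slowly along it, until the metric ends with an isometric copy $T'\subset T$ of $(T,g_\st)$. Then pull back by a radial isotopy that takes $T$ to $T'$. All metrics are now standard.

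\emph{Step 4: Metrics that were already standard.} Let $\mathcal W$ be the space of doubly warped $C$-metrics on $T$ that equal $g_\st$ near $\partial T$. Consider pairs $(\psi,w)$, where $w\in\mathcal W$ and $\psi$ lies in the convex set of compactly supported radial diffeomorphisms with $\psi(T)\subset T$. Such a pair acts on standard metrics by $g\mapsto\psi^*(g|_{M\setminus T}\cup w)$. Call it \emph{good} if $\psi^*w=g_\st$ on $T$; the result is then standard again. On standard metrics, Steps 1--3 are given by a path of pairs from $(\id,g_\st)$ to a good pair. It suffices to show that this path is homotopic, relative to its endpoints, to a path of good pairs. For then every relative homotopy class of the inclusion is trivial.

We first show that a compact family of good pairs with the same $\psi$, where $\psi(T)\ne T$, contracts through good pairs to $(\id,g_\st)$. On $T\setminus\psi(T)$ the metrics are doubly warped, with constant radii $(\varrho,1)$ near both ends. Stretch the $s$-coordinate by a factor $\Lambda\ge1$. By \eqref{eq:warp} the new curvature satisfies $\Lambda^2R_\Lambda\ge R_1$, so it lies in $C$. For large $\Lambda$, the linear homotopy from $(u,f)$ to $(\varrho,1)$ consists of metrics that are locally close to cylinders, so it stays within $C$. Then shrink the length of the cylinder to $0$.

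Steps 1--3 preserve doubly warped metrics. Apply them to a loop in $\mathcal W$, omitting the final pullback, and then use this contraction. We see that every loop in $\mathcal W$ is nullhomotopic. Hence our path is homotopic to the path of good pairs provided by the contraction.
\end{proof}

\subsection{Increasing the dimension}
Let $X^V$ denote the Thom space of a vector bundle $V\to X$, and put $\omega(x)=\sqrt{1-|x|^2}$.

\begin{prop}\label{prop:susp}
Let $V$ be a Euclidean spin vector bundle of rank $r$ over a closed spin manifold $X$. Let $\gamma\colon V\to\calR_\psc(S^N)$ be smooth and equal to $g_\circ$ outside a compact set. Then $S(V\oplus\bbR^{N+1})$ has a fibrewise psc metric $\Sigma\gamma$ with the following properties.
\begin{enumerate}
\item If $\gamma$ has positive Ricci curvature or positive $p$-curvature, then so does $\Sigma\gamma$. If $\gamma$ has $k$-positive Ricci curvature, then $\Sigma\gamma$ has $(k+r)$-positive Ricci curvature.
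\item On a fibre on which $\gamma$ is constant, $\Sigma\gamma$ is an ellipsoid.
\item $\ind(g_\circ,\Sigma\gamma)=\langle\hat A(X)\hat A(V)\,\gamma^*\sigma,[X^V]\rangle$, normalized as in \textup{(I4)}.
\end{enumerate}
\end{prop}

\begin{proof}
Identify each fibre of $V$ with its open unit ball as in Lemma \ref{lem:klein}, and put $\Sigma\gamma=|dx|^2+\eps^2(d\omega^2+\omega^2\gamma_x)$. Outside the support of $\gamma$ this is the ellipsoid $|x|^2+\eps^{-2}|y|^2=1$, which closes up smoothly and has positive sectional curvature. On the support, Lemma \ref{lem:klein} applies. This proves (1) and (2).

For small $\eps$, a psc isotopy turns both $\Sigma\gamma$ and the ellipsoid into metrics of the form $|dx|^2+\eps^2\gamma_x$ over a neighborhood of the support. By (I1) and (I2), the index is that of the family $\gamma$ over $S(V\oplus\bbR)$. Now apply (I4).
\end{proof}

In particular, take $X=S^e$ and $V$ trivial. A class in $\pi_{e+r}$ with nonzero index on $S^N$ then gives a class in $\pi_e$ with nonzero index on $S^{N+r}$.

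\subsection{Construction of Ricci positive families}

\begin{prop}\label{prop:base}
There is an $n_0$ such that the following holds. Assume that
\begin{enumerate}
\item $n\ge4$ and $2n+3\le N<4n$, or
\item $n\ge n_0$ and $\frac43n+10\le N\le2n$.
\end{enumerate}
Consider the space of metrics on $S^N$ that have both positive Ricci curvature and positive $(N-4)$-curvature, based at $g_\circ$. Then the index difference is nontrivial on $\pi_{4n-N-1}$ of this space.
\end{prop}

The topological input is a parametrized form of Milnor's plumbing pairing \cite{Mi}. In this subsection $a$ and $b$ have a new meaning.

Let $B$ be a closed, connected, stably parallelizable manifold. Let $V_1,V_2$ be Euclidean spin bundles over $B$ of ranks $a,b\ge3$, with vanishing rational Euler classes and with a trivialization of $V_1\oplus V_2$. Write $S^{V}=S(V\oplus\bbR)$ and $Y=S^{V_1}\times_BS^{V_2}$. Let $i,j\ge1$, and let
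\[\xi\colon\bbR^{i-1}\times V_1\to\SO(V_2),\qquad\eta\colon\bbR^{j-1}\times V_2\to\SO(V_1)\]
be compactly supported smooth maps over $B$. They define families of automorphisms
\[F_v(y_1,y_2)=(y_1,\xi(v,y_1)y_2),\qquad G_{v'}(y_1,y_2)=(\eta(v',y_2)y_1,y_2)\]
of $Y\to B$. Both preserve $|y_1|$ and $|y_2|$, so their commutator has compact support in $V_1\oplus V_2$. It defines a class
\[\mathrm{com}(\xi,\eta)\in[B_+\wedge S^{i+j-2},\diff_\partial(D^{a+b})].\]
If $i\ge2$, this class is additive in $\xi$ under juxtaposition in $\bbR^{i-1}$.

Suppose that $\mathrm{com}(\xi,\eta)=0$. Then the $Y$-bundle over $S^i\vee S^j$ with clutching functions $F$ and $G$ extends over $S^i\times S^j$. This gives a smooth bundle
\[S^a\times S^b\longrightarrow E\longrightarrow B\times S^i\times S^j .\]
Its structure group preserves $S^{V_1}\times\infty$ and $\infty\times S^{V_2}$. The vertical tangent bundle is trivial along the section $(\infty,\infty)$ and the fibre is $2$-connected, so $E$ is spin.

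\begin{lem}\label{lem:bundle}
For $n$ and $N$ as in Proposition \ref{prop:base} there is such a bundle with $a+b=N-1$, $\dim E=4n$ and $\hat A(E)\ne0$. In case (1), $B$ is a point. In case (2), $i+j\ge4$.
\end{lem}

Case (1) is essentially due to Frenck--Reinhold \cite{FR}. In case (2) we play the signature theorem off against the vanishing of unstable Pontryagin classes, as in work of Weiss \cite{We}. We use the following result of Kupers--Randal-Williams \cite[Theorem A]{KR}: for even $D\ge6$ and $\ell\le2D-10$,
\begin{equation}\label{eq:KR}
\dim\pi_\ell(B\diff_\partial(D^D))\otimes\bbQ\le1,\quad\text{and it is $0$ if $\ell<D-1$.}
\end{equation}

\begin{proof}
We first compute characteristic numbers. Let $z_i,z_j$ be the generators for $S^i,S^j$, and let $u_1,u_2$ be dual to $\infty\times S^{V_2}$ and $S^{V_1}\times\infty$. Then $H^*(E)$ is free over the cohomology of the base on $1,u_1,u_2,u_1u_2$. The ideal generated by $z_i$ is Lagrangian, so $E$ has signature $0$.

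Clutching with $\xi$ and $\eta$ gives vector bundles over $S^i\times S^{V_1}$ and $S^j\times S^{V_2}$. Their total Pontryagin classes are $\pont(V_2)+z_iu_1\bar\xi$ and $\pont(V_1)+z_ju_2\bar\eta$, for some $\bar\xi,\bar\eta\in H^*(B)$. For odd $b$, the Pontryagin classes identify $B\SO(b)$ rationally with $\prod_{\mu<b/2}K(\bbQ,4\mu)$. So $\xi$ is rationally determined by $\bar\xi$. Up to a multiple, every $\bar\xi$ occurs for which $z_iu_1\bar\xi$ lies in the degrees $4\mu<2b$. The same applies to $\eta$.

Restricting to $B\times S^i$ and $B\times S^j$ shows that $\pont(E)=(1+P)(1+P')(1+Q)$, where
\[P=z_iu_1\bar\xi\,\pont(V_1),\qquad P'=z_ju_2\bar\eta\,\pont(V_2),\qquad Q\in z_iz_jH^*(E).\]
Each of these squares to zero, and $PQ=P'Q=0$. Let $K$ be a multiplicative sequence in which $\pont_\mu$ has coefficient $c_\mu$. With a subscript $\mu$ denoting the component of degree $4\mu$, we get
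\begin{equation}\label{eq:genus}
K(E)=\Bigl\langle\sum_\mu c_\mu c_{n-\mu}P_\mu P'_{n-\mu}+c_nQ_n,[E]\Bigr\rangle .
\end{equation}
The coefficients for $\hat A$ and $L$ are
\[c^A_\mu=-(2\pi)^{-2\mu}\sum_{\nu\ge1}\nu^{-2\mu}<0,\qquad c^L_\mu=(2/\pi)^{2\mu}\sum_{\nu\ge1}(-1)^{\nu-1}\nu^{-2\mu}>0.\]

We can also trade parameters for fibre dimensions. If $i\ge2$, replace $(V_1,i)$ by $(V_1\oplus\bbR,i-1)$. Let the new coordinate play the role of one coordinate of $v$, and let $\eta$ fix it. A nullhomotopy of the old commutator gives one of the new commutator, and $\bar\xi,\bar\eta$ do not change. The same works for $(V_2,j)$.

\emph{Case (1).} Let $B$ be a point. Put $t=\lfloor n/2\rfloor$, $s=n-t$ and
\[a=2t+1,\qquad b=2s+1,\qquad i=4s-a\ge3,\qquad j=4t-b\ge1.\]
Choose $\bar\xi,\bar\eta\ne0$. The commutator lies in $\pi_{2n-3}B\diff_\partial(D^{2n+2})$. By \eqref{eq:KR} it vanishes after we replace $\xi$ by a multiple. Trading parameters gives all $a+b$ from $2n+2$ to $4n-2$. Using $L(E)=0$ to eliminate $Q_n$ from \eqref{eq:genus}, we find
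\[\hat A(E)=\bigl(c^A_sc^A_t-c^A_nc^L_sc^L_t/c^L_n\bigr)\langle P_sP'_t,[E]\rangle .\]
The bracket is positive, so $\hat A(E)\ne0$.

\emph{Case (2).} Let $n$ be large. Put $t=\lceil n/3\rceil+1$ and $l=n-2t+2$, so that $t-3\le l\le t-1$. Put
\[a=b=2t+1,\quad i=2t-13,\quad j=2t-1,\quad B=(S^{4l}\times S^4)\,\#\,(S^{4l-4}\times S^8).\]
Pull $V_1$ back from $Z=S^{4l}\vee S^{4l-4}$, with $\pont(V_1)=1+e_1+e_2$ for nonzero classes $e_1,e_2$ of degrees $4l$ and $4l-4$. Let $V_2$ be given by the inverse elements of $\pi_*B\SO(a)$. Then $V_1\oplus V_2$ is trivial and $\pont(V_2)=1-e_1-e_2$. Let $e_1^*\in H^4(B)$ and $e_2^*\in H^8(B)$ be dual to $e_1$ and $e_2$. Fix $\eta$ with $0\ne\bar\eta\in H^0(B)$, and consider $\bar\xi=\lambda_1e_1^*+\lambda_2e_2^*$.

With $D=4t+2$, the commutator lies rationally in
\[\bigoplus_\nu H^\nu(B)\otimes\pi_{\nu+4t-15}B\diff_\partial(D^D).\]
The summands with $\nu\le8$ vanish by \eqref{eq:KR}. The components with $\nu=4l-4$ and $\nu=4l$ vanish because $\xi$ is rationally trivial over $Z\subset B$. The top summand has dimension at most one by \eqref{eq:KR}. So for some $(\lambda_1,\lambda_2)\ne0$, and after passing to a multiple, the commutator is zero. Trading parameters gives all $a+b$ from $4t+2\le\frac43n+9$ to $2n-1$, with $i+j\ge4$.

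Since $TE$ is stably isomorphic to a bundle of rank $a+b<2n$, we have $\pont_n(E)=0$. Put $W_\mu=c_\mu c_{n-\mu}$. Up to a nonzero factor independent of $K$, the sum in \eqref{eq:genus} equals
\[\lambda_1(W_t-W_{t-2})+\lambda_2(W_t-W_{t-1}).\]
For $K=\pont$, where all $c_\mu=1$, this vanishes. Hence $Q_n=0$. As $L(E)=0$, the vanishing of $\hat A(E)$ would force the three points $(W^A_\mu,W^L_\mu)$, $\mu=t,t-1,t-2$, to be collinear. For these $\mu$ we have $n-\mu\ge2\mu-5$. After rescaling the axes, the points are therefore
\[(1+4^{-\mu}+9^{-\mu},\ 1-4^{-\mu}+9^{-\mu})+O(16^{-t}).\]
An affine change of coordinates takes them to $(4^{t-\mu},9^{t-\mu})+o(1)$. The points $(1,1)$, $(4,9)$ and $(16,81)$ are not collinear. So $\hat A(E)\ne0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Take $E$ from Lemma \ref{lem:bundle}. Let $\mathcal P$ be the condition of positive Ricci curvature together with positive $(N-4)$-curvature. We use it both in dimension $N$ and in dimension $a+b=N-1$.

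Over $B\times S^i$ and over $B\times S^j$, each fibre of $E$ is a linear sphere bundle over a round sphere. Choose connections that are trivial near the wedge point. Lemma \ref{lem:conn} gives fibrewise $\mathcal P$-metrics, and near the wedge point we join them through products of round spheres to $g_Y=g_\circ+g_\circ$. Pull these metrics back along the attaching map of the top cell of $S^i\times S^j$, and trivialize the $Y$-bundle over that cell. We get a family $\gamma$ of fibrewise $\mathcal P$-metrics on $Y\to B$, parametrized by $S^{i+j-1}$ and based at $g_Y$. By (I3),
\[\ind(g_Y,\gamma)=\pm\hat A(E)\ne0 .\]

To pass to $S^N$, let $\mathcal U$ be the set of pairs $(u,f)$ of positive functions on $(-1,1)$ such that
\begin{itemize}
\item $au''/u+bf''/f<0$;
\item near $-1$, $u$ is constant and $f=\omega$;
\item near $1$, $f$ is constant and $u=\omega$.
\end{itemize}
For such a pair,
\begin{equation}\label{eq:bridge}
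dx^2+\eps^2(d\omega^2+u^2g_\circ+f^2g_\circ)
\end{equation}
is a metric on $S^N$, and it satisfies $\mathcal P$ for small $\eps$. Indeed, near the ends it is the product of a round sphere and an ellipsoid. On the remaining compact part, $\ric(\partial_x,\partial_x)$ tends to $-au''/u-bf''/f$, and the rescaled curvature operator tends to that of $\bbR\times S^a\times S^b$.

The set $\mathcal U$ is convex in $(\log u,\log f)$. It contains a pair in which $u$ is constant on $(-1,-\frac12]$, $u''<0$ afterwards, and $f(x)=u(-x)$. For small $\eps$ these functions are also concave in arclength; near $x=-\frac12$, use that $u'\le0$ and that $x$ is convex in arclength. By Remark \ref{rem:round}, all metrics \eqref{eq:bridge} with small $\eps$ are therefore invariantly isotopic to $g_\circ$ within $\mathcal P$.

For any $x_0<1$, the set $\mathcal U$ also contains a pair with $u=f=\omega$ on $[-x_0,x_0]$. To see this, put $f(x)=u(-x)$ and $u'/u=\beta\omega'/\omega$. Here $\beta\in[0,1]$ vanishes near $-1$, equals $1$ on $[-x_0,1)$, and satisfies $|\beta'|\le\delta\omega^{-2}$. Such a $\beta$ exists because $\int\omega^{-2}$ diverges at $-1$. Then $u''/u\le\beta'\omega'/\omega\le\delta\omega^{-4}$, while $\omega''/\omega=-\omega^{-4}$. So a small $\delta$ will do.

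Now view $\gamma$ as compactly supported on $\bbR^{i+j-2}\times\bbR$, and identify the last factor with $(-1,1)$ as in Lemma \ref{lem:klein}. Choose $[-x_0,x_0]$ to contain the support, and replace $\omega^2g_Y$ by $\omega^2\gamma_x$ there in \eqref{eq:bridge}. By Lemma \ref{lem:klein} we obtain $\mathcal P$-metrics on the fibres of $S(V_1\oplus\bbR\oplus V_2\oplus\bbR)=B\times S^N$, parametrized by $S^{i+j-2}$. As in Proposition \ref{prop:susp}, (I1) and (I2) show that their index is $\pm\ind(g_Y,\gamma)\ne0$.

Over $B\times*$ this family is isotopic to the constant family $g_\circ$. So it defines a based map from $B_+\wedge S^{i+j-2}$ to the space of $\mathcal P$-metrics on $S^N$, and $\sigma$ is nonzero on the top class by (I4). In case (1) the source is a sphere. In case (2) it is a simply connected suspension, so its rational homology is spherical.
\end{proof}

Proposition \ref{prop:susp} fills in the dimensions $N=2n+1$ and $N=2n+2$. We record the outcome.
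\begin{equation}\label{eq:star}
\parbox{0.86\textwidth}{For $n\ge n_0$ and $\frac43n+10\le N<4n$ there is a based family $S^{4n-N-1}\to\calR_\psc(S^N)$ with nonzero index, consisting of metrics of positive Ricci curvature and positive $(N-6)$-curvature.}
\end{equation}

\subsection{Increasing the degree}
Let $q$ be admissible for $C$, with $a=d-q\ge2$. Let $\xi$ be a Euclidean spin bundle of rank $a+1$ over a closed connected spin manifold $X$. Call $\xi$ \emph{essential} if the $S^d$-bundle $S(\xi\oplus\bbR^q)$ has a fibrewise $C$-metric $g$ such that $\ind(g_\circ,g)\ne0$ and $g$ is isotopic within $C$ to $g_\circ$ on one (hence every) fibre.

\begin{lem}\label{lem:untwist}
Let $X=B\times S^q$ and $\xi=\xi_0\oplus\bbR$, and assume that $\xi$ is trivial on some slice $\beta_0\times S^q$. Let $\xi'$ be the pullback of $\xi|_{B\times*}$ to $X$. If $\xi$ is essential, then so is $\xi'$.
\end{lem}

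\begin{proof}
Let $E\to X$ be the bundle whose fibre over $(\beta,y)$ is the $d$-manifold $S(\xi|_{\beta\times S^q})$. Give $S^q=D_-\cup D_+$ the double torpedo metric, with $*\in D_-$. Identify $\xi$ with $\xi'$ outside a small disc in the round part of $D_+$. On the bundles $\xi|_{\beta\times S^q}$ choose connections that are trivial outside this disc, and trivial everywhere for $\beta=\beta_0$. With a small fibre radius $\varrho$, Lemma \ref{lem:conn} shows that the connection metrics form a fibrewise $C$-metric $g_E$. It is standard on $S(\xi')\times D_-$.

The bundle $E$ has a section, which sends $(\beta,y)$ to the unit vector of the summand $\bbR$ over $y$. The vertical tangent bundle along this section is $\tau=\xi_0\oplus TS^q$. Since $\tau\oplus\bbR\cong\xi\oplus\bbR^q$, we have
\[S(\xi\oplus\bbR^q)=D(\tau)\cup D(\tau).\]
Let $g$ witness that $\xi$ is essential. Codimension $d$ is always admissible. By Theorem \ref{thm:surgery} we may therefore make $g$ a torpedo on one copy of $D(\tau)$, and $g_E$ a torpedo on a tubular neighborhood $D(\tau)$ of the section. Replace the latter torpedo by the other half of $g$. This gives a fibrewise $C$-metric $\tilde g$ on $E$, and by (I1) and (I2)
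\[\ind(g_E,\tilde g)=\pm\ind(g_\circ,g)\ne0 .\]
On a single fibre, $g$ is isotopic to the double torpedo. So $\tilde g$ is isotopic to $g_E$ on that fibre, by the injectivity on $\pi_0$ in Theorem \ref{thm:surgery}.

Apply Theorem \ref{thm:surgery} again to make $\tilde g$ standard on $S(\xi')\times D_-$. For both $g_E$ and $\tilde g$, replace this piece by $D(\xi')\times S^{q-1}$. The resulting bundle is
\[S(\xi)|_{D_+}\cup D(\xi)|_{\partial D_+}=\partial\bigl(D(\xi)|_{D_+}\bigr)\cong S(\xi'\oplus\bbR^q).\]
It carries two fibrewise $C$-metrics $g'$ and $g''$, with $\ind(g',g'')\ne0$ by (I2). Over $\beta_0$, both are isotopic to a doubly warped metric as in Remark \ref{rem:round}, and hence to $g_\circ$. By (I1), one of $\ind(g_\circ,g')$ and $\ind(g_\circ,g'')$ is nonzero.
\end{proof}

\begin{prop}\label{prop:sphere}
Under the hypotheses of Theorem \ref{thm:general}, the index difference is nontrivial on $\pi_{4n-d-1}(\calR_C(S^d),g_\circ)$ for all $n>d/4$.
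\end{prop}

\begin{proof}
We take $d_0\ge\max\{200,4n_0\}$. Put $j=\lfloor q/4\rfloor+1$, $r=2j+1$ and $N=d-r$. Then $r\le q/2+3\le a-3$. If $C$ is positive $p$-curvature, it follows that $p\le q-3\le N-6$.

The case $4n=d+1$ is covered by \eqref{eq:star} for $S^d$. Otherwise write $n=n'+Lj$, with $L\ge0$ and $d+2\le4n'\le d+1+4j$. As $q\le\frac23d-4$ and $d\ge200$, we have
\[\tfrac43n'+10\le\tfrac13(d+q+5)+10\le d-\tfrac q2-3\le N.\]
Put $e=4n'-d-1\ge1$. Then \eqref{eq:star} provides a family $\gamma_0\colon S^{e+r}\to\calR_\psc(S^N)$ with nonzero index.

There is a bundle of rank $r$ over $(S^{4j})^L$ with total Pontryagin class $1+\pont_j$, where $\pont_j$ is a nonzero multiple of the sum of the $L$ generators. Indeed, the obstructions lie in cohomology with finite coefficients, so they are killed by self-maps of the spheres. Let $V$ be its pullback along a map of degree one on each factor $S^{4j-q}\times S^q$ of
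\[X=S^e\times(S^{4j-q}\times S^q)^L .\]
The product formula for $\sinh$ gives
\[\hat A(V)=\prod_{\nu\ge1}\bigl(1+(2\pi\nu)^{-2j}\pont_j\bigr)^{-1}.\]
Hence its component of degree $4jL$ is a nonzero multiple of $\pont_j^L\ne0$.

Since $r$ is odd, a nonzero multiple of the Thom class is induced by a map to $S^r$. Smashing with $S^e$ and composing with $\gamma_0$ gives $\gamma\colon X^V\to S^{e+r}\to\calR_\psc(S^N)$, which is constant over the base point of $S^e$. By Proposition \ref{prop:susp}, $\Sigma\gamma$ is a fibrewise $C$-metric with $\ind(g_\circ,\Sigma\gamma)\ne0$, and some of its fibres are ellipsoids. Thus $V\oplus\bbR^{a+1-r}$ is essential.

Apply Lemma \ref{lem:untwist} to each of the $L$ factors $S^q$ in turn. The required trivial slices exist because $4j>q$. After the last step the bundle is trivial. So we have a map from $X$ to the component of $g_\circ$ in $\calR_C(S^d)$ with nonzero index. As $X$ is stably parallelizable, (I4) shows that $\sigma$ is nonzero on this component in degree $\dim X=4n-d-1$.

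By Theorem \ref{thm:surgery}, this component is weakly equivalent to the component of the cylinder in $\calR_C(S^{d-1}\times[0,1])_{g_\circ,g_\circ}$. Concatenation makes the latter a connected, homotopy associative $H$-space; compare \cite{WW}. Its rational homology is generated as an algebra by spherical classes \cite[Appendix]{MM}. By additivity $\sigma$ is primitive, so it vanishes on products of classes of positive degree. It is therefore nonzero on a spherical class.
\end{proof}

\subsection{Propagating the detection result}

\begin{lem}\label{lem:prop}
Fix $m$. If \eqref{eq:A} is nontrivial for $C$ on $(S^d,g_\circ)$, then it is nontrivial for all $M^d$ and all $g\in\calR_C(M)_h$.
\end{lem}

\begin{proof}
This is the argument of \cite{BERW,FK}. By Theorem \ref{thm:surgery} and Remark \ref{rem:round}, the class comes from $\pi_{m-1}(\calR_C(D^d)_{g_\circ},g_\tor)$. Also $g$ is isotopic to a metric containing a torpedo. Replace this torpedo by the given family and use additivity.
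\end{proof}

\subsection{Proofs of the theorems}
Theorem \ref{thm:general} follows from Proposition \ref{prop:sphere} and Lemma \ref{lem:prop}. Theorem \ref{thm:B} is its special case $q=p+3$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $d=2n$ and $k\ge7$. Then $k^2>8(k-1)$, so every $b\ge n-1=(d-2)/2$ satisfies $k^2b>4(k-1)(d-2)$. Thus all codimensions $q\ge n$ are admissible, and Theorems \ref{thm:surgery} and \ref{thm:FK} give the claim.

Let $d$ be odd and $k\ge8$. The even case gives a class in $\pi_m$ with nonzero index for $7$-positive Ricci curvature on $S^{d-1}$. Apply Proposition \ref{prop:susp} with $r=1$, and then Lemma \ref{lem:prop}.

For $k\ge5$, the codimension $q=\lfloor\frac{16}{25}(d-2)\rfloor+2$ is admissible. For $d\ge200$ it satisfies $\frac32q+6\le\frac{24}{25}d+8\le d$. So Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
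Put $4n=d+m$. The first range of degrees gives $n\ge4$ and $2n+3\le d$. The second gives $n\ge n_0$ and $\frac43n+10\le d$. So Proposition \ref{prop:base}, respectively \eqref{eq:star}, proves all three claims for the round sphere. Lemma \ref{lem:prop} extends (2) and (3) to all $M$.
\end{proof}

\section{Epilog}\label{sec:epilog}
The natural final statement would be that \eqref{eq:A} is nontrivial in all degrees whenever connected sums are available, that is, for all $k\ge2$ and all $p\le d-3$. We have not proved this. The following cases are not settled here.
\begin{enumerate}
\item For $k=2,3,4$, and for $p$ beyond about $2d/3$, we only have the degrees of Theorem \ref{thm:C}. Lemma \ref{lem:untwist} needs an $S^a$-bundle with a nonzero Pontryagin class in degree at least $d-a$, which forces $a\ge d/3$. For $k=4$, Theorem \ref{thm:D} only reaches $a\approx d/4$.
\item For $k=5,6,7$, finitely many dimensions are missing from Theorem \ref{thm:A}. The case $p=d-3$ is not treated.
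\item For positive Ricci curvature we only treat the sphere, since Lemma \ref{lem:prop} relies on connected sums.
\end{enumerate}

\appendix
\section{Curvature computations}

The statement on Ricci curvature in the first lemma is classical \cite{Na}.

\begin{lem}\label{lem:conn}
Consider a linear sphere bundle with a metric connection over a compact part of a unit round sphere, where base and fibre have dimension at least $2$. Let $D$ be the total dimension. For small $\eps$, the connection metric with fibres of radius $\eps$ has positive Ricci curvature and positive $(D-3)$-curvature. This holds uniformly in compact families. For the trivial connection it holds for all $\eps$.
\end{lem}

\begin{proof}
Let $\Theta$ be the curvature of the connection. Let $X,Y$ be horizontal and $U,V$ vertical unit vectors. O'Neill's formulas \cite[9.28]{Be} give the following, up to errors $O(\eps)$. The vertical and horizontal parts of $R$ have constant curvature $\eps^{-2}$ and $1$. The components with an odd number of vertical entries vanish. Finally,
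\[R(X,Y,U,V)=2R(X,U,Y,V)=\pm\langle\Theta(X,Y)U,V\rangle,\]
which is skew in $X,Y$ and in $U,V$. For orthonormal $e,e'$, let $w_h$ and $w_v$ be the purely horizontal and purely vertical components of $e\wedge e'$. For some constant $L$ and small $\eps$ we obtain
\[\sec(e,e')\ge\eps^{-2}|w_v|^2+|w_h|^2-L|w_h||w_v|-L\eps\ge\tfrac12\bigl(|w_h|^2+|w_v|^2\bigr)-L\eps .\]
On any $3$-plane, one of the two projections has rank at least $2$. By compactness, the sum of $|w_h|^2+|w_v|^2$ over the pairs of an orthonormal $3$-frame has a positive lower bound. The sum over $e'$ in an orthonormal basis of $e^\perp$ is at least $1$. This proves both claims. For the trivial connection, the first inequality holds with $L=0$ and suffices.
\end{proof}

Slowly varying cross-sections were used in Ricci curvature by Colding--Naber \cite{CN}. We need an $\ort(r)$-equivariant version with $r$ parameters.

\begin{lem}\label{lem:klein}
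Let $(\gamma_v)_{v\in\bbR^r}$ be a smooth family of metrics on a closed $N$-manifold, constant outside a compact set. Identify $\bbR^r$ with the open unit ball by $x=\tanh(\Lambda|v|)\,v/|v|$. Consider
\[G=|dx|^2+\eps^2(d\omega^2+\omega^2\gamma_x),\qquad\omega=\sqrt{1-|x|^2},\]
over a compact subset of the ball.
\begin{enumerate}
\item If all $\gamma_v$ have positive $p$-curvature, then so does $G$ for small $\eps$. If they have $k$-positive Ricci curvature, then $G$ has $(k+r)$-positive Ricci curvature for small $\eps$.
\item If all $\gamma_v$ have positive Ricci curvature and $\Lambda$ is large, depending only on $\gamma$, then $G$ has positive Ricci curvature for small $\eps$.
\end{enumerate}
Both statements hold uniformly in compact families.
\end{lem}

\begin{proof}
As $\eps\to0$, the operator $\eps^2\omega^2R_G$ tends to the curvature operator of the product of $\gamma_x$ with $\bbR^r$. This proves (1).

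For (2), let $X$ be a constant vector field on the ball, let $U$ be vertical, and put $E_X=\frac12\gamma^{-1}\partial_X\gamma$. As $\eps\to0$, the bilinear form $\ric_G$ converges to the form $\mathsf r$ given by
\begin{align*}
\mathsf r(X,X)&=-N\frac{\partial_X^2\omega}\omega-\partial_X\tr E_X-2\frac{\partial_X\omega}\omega\tr E_X-\tr E_X^2,\\
\mathsf r(X,U)&=(\operatorname{div}_\gamma E_X-d\tr E_X)(U),\\
\mathsf r(U,U)&=\ric_\gamma(U,U).
\end{align*}
The key observation is that
\[-\frac{\partial_X^2\omega}\omega=\frac{|X|^2}{1-|x|^2}+\frac{\langle x,X\rangle^2}{(1-|x|^2)^2}=:\|X\|^2\]
is the hyperbolic metric in the Klein model. We have $|\partial_X\omega|/\omega\le\|X\|$. Differentiating $v=\Lambda^{-1}\operatorname{artanh}(|x|)\,x/|x|$ gives $|\partial_Xv|\le L\Lambda^{-1}\|X\|$ and $|\partial^2_Xv|\le L\Lambda^{-1}\|X\|^2$ on the whole ball, for a universal constant $L$. Hence
\[\mathsf r(X+U,X+U)=N\|X\|^2+\ric_\gamma(U,U)+O(\Lambda^{-1})\bigl(\|X\|^2+|U|_\gamma^2\bigr),\]
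which is positive definite for large $\Lambda$.
\end{proof}

\end{document}
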